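\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Bev}{B^{\mathrm{ev}}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
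\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\vol}{vol}

\title{Index and Obstructions for Asymptotically Cylindrical Cayley Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Ohst's index formula for asymptotically cylindrical Cayley submanifolds to $G_2$-structures at infinity with arbitrary torsion, to all non-critical rates, and to flat coefficient bundles. We evaluate its spectral term for cross-sections built from real curves, and deduce that the index is not topological, even for torsion-free $\Spin(7)$-structures. We further show that for a generic $\Spin(7)$-structure, a multiply covered Cayley immersion is unobstructed whenever the covering is trivial over the ends. This includes all closed Cayley immersions. Every other covering of an embedded Cayley submanifold persists, and is obstructed, on some open set of $\Spin(7)$-structures.
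\end{abstract}

\section{Introduction}

A $\Spin(7)$-structure on an $8$-manifold $M$ distinguishes a class of $4$-dimensional submanifolds, the Cayley submanifolds of Harvey and Lawson \cite{HL82}. McLean \cite{McL98} showed that their deformations are governed by an operator $D$ of Dirac type on the normal bundle $\nu$. A Cayley submanifold is called \emph{unobstructed} if $D$ is surjective. Its deformations then form a manifold of dimension $\ind D$.

Ohst \cite{Ohs15} developed this theory for an embedded Cayley submanifold $X$ asymptotic to a cylinder $(0,\infty)\times Y\subseteq(0,\infty)\times N$. His main theorem assumes that the $G_2$-structure on $N$ is torsion-free and that the rate $\lambda>0$ is small. It states that
\begin{equation}\label{eq:ohst}
\ind_\lambda D=\frac{\chi(X)-\sigma(X)}2-\int_Xe(\nu)-\frac{\dim\ker\tilde D}2+\frac{\eta(\tilde D)-\eta(\Bev)}2,
\end{equation}
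where $\tilde D$ is the deformation operator of the associative submanifold $Y$ and $\Bev$ is its odd signature operator. He removed the $\eta$-invariants for several special kinds of cross-section. He also proved, as he had done for closed submanifolds in \cite{Ohs14}, that the Cayley submanifolds near $X$ are unobstructed for a generic nearby $\Spin(7)$-structure.

Joyce \cite[Section~3.2]{Joy16} later expressed this index through canonical flags, which are defined by spectral flow. Moore \cite{Moo17} and Englebert \cite{Eng23} studied the conical analogues. Doan and Walpuski proved generic transversality for somewhere injective associative immersions \cite{DW17}, and proposed the study of multiple covers of calibrated submanifolds in \cite{DW20}.

In this article, we remove both hypotheses from \eqref{eq:ohst} and allow flat coefficients (Theorem~\ref{thm:index}). In the presence of torsion, $\tilde D$ need not be self-adjoint. The formula acquires the term
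\[
\frac1{4\pi^2}\int_Y\theta\wedge\dd\theta+\frac1{24\pi^2}\int_Y\Re\bigl(8(\phi-\lambda)^3-\scal_Y\,(\phi-\lambda)\bigr),
\]
where the $1$-form $\theta$ and the quaternion-valued field $\phi$ are explicit components of the torsion.

One would like a formula involving only topological data and $\dim\ker\tilde D$, as in the special cases of \cite{Ohs15}. We show that there is none. The cross-sections of Kovalev's $\Spin(7)$-manifolds \cite{Kov13} have the form $(S^1\times C)/\mathbb Z_2$ with $C$ a Calabi--Yau $3$-fold. For associative submanifolds coming from real curves in such a $C$, we identify $\eta(\tilde D)$ with the signature of a finite-dimensional quadratic form (Proposition~\ref{prop:real}). In Section~\ref{sec:example} we use this to construct two torsion-free examples with rigid cross-sections and the same topological data whose indices differ. Jumps of this kind are expected from the picture in \cite{Joy16}.

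In Section~\ref{sec:varying}, we apply the index formula to extend the genericity theorem from a neighbourhood of one embedded submanifold to all Cayley immersions with a given cross-section. Such an immersion is a finite covering followed by a simple immersion. We prove that it is generically unobstructed if the covering is trivial over the ends (Theorem~\ref{thm:generic}). No other covering of an embedded submanifold has this property for all asymptotic limits (Theorem~\ref{thm:converse}). As in \cite{Ohs15}, the generic structures may have torsion. Branched coverings are not considered.

The $\eta$-invariant of a non-self-adjoint operator and its variation are due to Atiyah, Patodi and Singer \cite{APS76} and Gilkey \cite{Gil84}. Our term $\theta\wedge\dd\theta$ is an instance of the Chern--Simons terms of \cite{Gil84,MZ06}, and boundary corrections caused by torsion were studied for spinors by Peeters and Waldron \cite{PW99}. For coverings we follow the strategy of Wendl \cite{Wen16} for holomorphic curves, as formulated in \cite{DW20}; see also \cite{GW14}, and \cite{MS26} for operators of Laplace type. It requires Petri's condition to hold away from infinite codimension, which we check for $D$ in Section~\ref{sec:second}.

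\section{Preliminaries}

This section fixes conventions, reduces Cayley immersions to simple ones, and records the variation of the $\eta$-invariant.

\subsection{Spin(7)-Structures}

We use the sign conventions of \cite[Section~2.1]{Ohs15}. A $\Spin(7)$-structure $\Psi\in\Omega^4(M)$ determines a metric, an orientation, a cross product $TM\times TM\to\Lambda^2_7M$, and a form $\tau_\Psi\in\Omega^4(M,\Lambda^2_7M)$. Every oriented $4$-plane $\Pi$ satisfies $\Psi|_\Pi\le\vol_\Pi$, and $\Pi$ is \emph{Cayley} if equality holds. The Cayley planes form a submanifold of codimension $4$ in the Grassmannian, on which $\tau_\Psi$ vanishes. The derivative of $\tau_\Psi$ at a Cayley plane $\Pi$ is
\[
c\colon\Hom(\Pi,\Pi^\perp)\to\Lambda^2_7M,\qquad c(h)=\sum_{i=1}^4e_i\times h(e_i),
\]
where $(e_i)$ is an orthonormal basis of $\Pi$. Its image $E_\Pi$ has dimension $4$, and $s\mapsto e\times s$ is an isometry $\Pi^\perp\to E_\Pi$ for each unit vector $e\in\Pi$.

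\subsection{Asymptotically Cylindrical Immersions}\label{sec:acyl}

Outside a compact set, $M$ is identified with $(0,\infty)\times N$, where $N$ is closed and possibly empty. Let $t$ be the first coordinate, extended smoothly over $M$. We use the Sobolev spaces $H^k_\lambda=\ee^{-\lambda t}H^k$ and $H^\infty_\lambda=\bigcap_kH^k_\lambda$. Compared with pointwise decay conditions, this changes rates by an arbitrarily small amount. A $\Spin(7)$-structure $\Phi$ is \emph{asymptotically cylindrical with rate $\delta>0$} if on the end
\[
\Phi-(\dd t\wedge\varphi+\psi)\in H^\infty_\delta,
\]
where $\varphi$ is a $G_2$-structure on $N$ with dual $4$-form $\psi$. We impose no condition on the torsion of $\Phi$ or $\varphi$.

\begin{definition}
Let $j\colon Y\to N$ be an associative immersion of a closed, possibly empty, $3$-manifold. A \emph{Cayley immersion with cross-section $j$ and rate $\lambda>0$} is an immersion $f\colon X\to M$ of a connected oriented $4$-manifold with Cayley tangent planes, such that $X$ is identified with $(R,\infty)\times Y$ outside a compact set and
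\[
f(t,y)=\exp_{(t,j(y))}w(t,y)
\]
for a normal field $w\in H^\infty_\lambda$. Here $\exp$ refers to the product metric. We call $f$ \emph{simple} if $X^*=\{x:f^{-1}(f(x))=\{x\}\}$ is dense in $X$.
\end{definition}

The set $X^*$ is open because $f$ is a proper immersion.

We use Aronszajn's theorem \cite{Aro57} in the following form. If $(g^{ij})$ is smooth and positive definite, a smooth vector-valued function on a connected domain with $|g^{ij}\partial_i\partial_ju|\le C(|u|+|\partial u|)$ that vanishes to infinite order at a point is zero. In particular, this holds for solutions of an equation of Dirac type.

\begin{lemma}\label{lem:factor}
Every Cayley immersion $f'\colon X'\to M$ with cross-section $j'$ and rate $\lambda$ equals $f\circ\pi$, where $\pi\colon X'\to X$ is a finite covering and $f$ is a simple Cayley immersion with rate $\lambda$. For given $j'$, there are only finitely many possibilities for the cross-section of $f$.
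\end{lemma}

\begin{proof}
A Cayley immersion minimises $\vol-\int\Phi$ under compactly supported variations. So its mean curvature $H$ satisfies $\langle H,s\rangle=-\dd\Phi(s,e_1,\dots,e_4)$ for normal $s$. For a local graph $u$, this is a system $g^{ij}(x,u,\partial u)\partial_i\partial_ju=b(x,u,\partial u)$. By Aronszajn's theorem, two sheets with contact of infinite order coincide locally.

Let $\mathcal R\subseteq X'\times X'$ consist of the pairs of points whose sheets have the same germ in $M$. By the previous paragraph, $\mathcal R$ is closed. It is locally the graph of an orientation-preserving diffeomorphism, and $f'$ is proper, so both projections $\mathcal R\to X'$ are finite coverings. Hence $X=X'/\mathcal R$ is an oriented manifold, the quotient map $\pi$ is a finite covering, and $f'=f\circ\pi$. If $X^*$ missed an open set, Baire's theorem would give two distinct points of $X$ with the same germ. So $X^*$ is dense.

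On the end, write $f'(t,y)=(t,j_t(y))$ for $y\in Y'$. There $\mathcal R$ consists of pairs $((t,p(z)),(t,q_t(z)))$, where $p\colon Y''\to Y'$ is a finite covering. Differentiating $j_t\circ q_t=j_t\circ p$ shows that $\partial_tq_t$ decays exponentially. So $q_t$ converges uniformly to a map $q$ with $j'\circ q=j'\circ p$. Then $q$ is a local diffeomorphism, and the sheets of $j'$ through $p(z)$ and $q(z)$ coincide. For large $t$, project the point $j_t(q_t(z))=j_t(p(z))$ to this sheet along normal geodesics. We obtain $j'(q_t(z))=j'(q(z))$, and so $q_t=q$.

Thus $\mathcal R$ is eventually given by a fixed equivalence relation on $Y'$, and $j'$ and $w$ descend to the quotient. This relation is a union of components of the compact manifold that is defined from $j'$ as $\mathcal R$ was from $f'$. This proves the last assertion.
\end{proof}

Let $D$ be an operator of Dirac type on $X$ that converges exponentially to $\nabla_t+P$, up to a translation-invariant bundle isomorphism. We call $\lambda\in\R$ \emph{critical} if it is the real part of an eigenvalue of $P$. By \cite{LM85}, $D\colon H^{k+1}_\lambda\to H^k_\lambda$ is Fredholm exactly when $\lambda$ is not critical. Its kernel, and the annihilator $\ker D^*\cap H^\infty_{-\lambda}$ of its image, do not change on an interval of non-critical rates. The index $\ind_\lambda D$ depends only on $\lambda$, $P$ and the symbol. When $\lambda$ increases through a critical value, the index drops by the total algebraic multiplicity of the eigenvalues with that real part.

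\subsection{The $\eta$-Invariant}

Let $P$ be a self-adjoint operator of Dirac type on a closed $n$-manifold plus an arbitrary term of order zero. Its eigenvalues $\mu$ have bounded imaginary parts. Put $\varepsilon_\mu=\sgn\Re\mu$. The function $\sum_{\Re\mu\ne0}\varepsilon_\mu(\varepsilon_\mu\mu)^{-z}$, with algebraic multiplicities, extends meromorphically and is regular at $z=0$ \cite{APS76,Gil84}. Its value there is $\eta(P)$. If $R>\sup|\Im\mu|$ and no eigenvalue has real part $\pm R$, we write
\[
\eta(P)=\sum_{|\Re\mu|<R}\varepsilon_\mu+\eta_R(P).
\]

\begin{lemma}[cf.~\cite{APS76,Gil84}]\label{lem:eta}
Let $P$ vary smoothly with fixed symbol, and write $P^2=-\tr\nabla^2+W$ for a connection $\nabla$, not necessarily metric, and an endomorphism $W$. Then $\eta_R(P)$ varies smoothly. It is constant if $n=2$, and if $n=3$ then
\[
\frac12\dot\eta_R=-\frac1{8\pi^2}\int\tr\Bigl(\dot P\Bigl(\frac{\scal}6-W\Bigr)\Bigr).
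\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection for $|\Re\mu|>R$, so that $1-\Pi$ has finite rank. These eigenvalues have $\Re\mu^2>0$, and $\eta_R$ is the value at $z=0$ of
\[
\Gamma\Bigl(\frac{z+1}2\Bigr)^{-1}\int_0^\infty t^{(z-1)/2}\Tr(\Pi P\ee^{-tP^2})\,\dd t.
\]
The trace has derivative $(1+2t\partial_t)\Tr(\Pi\dot P\ee^{-tP^2})$. After integrating by parts, we find that $\dot\eta_R$ is $-2/\sqrt\pi$ times the coefficient of $t^{-1/2}$ in the expansion \cite[Section~4.1]{Gil95}
\[
\Tr(\dot P\ee^{-tP^2})\sim(4\pi t)^{-n/2}\int\tr\Bigl(\dot P\Bigl(1+t\Bigl(\frac{\scal}6-W\Bigr)+O(t^2)\Bigr)\Bigr).\qedhere
\]
\end{proof}

\section{Index Formula}

After recalling the deformation map, we put the operator at infinity into a normal form and prove the general index formula. We then study its spectral term for coverings and for real curves.

\subsection{Deformation Map}\label{sec:map}

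Fix $\Phi$ with rate $\delta$. Let $\cS$ be either the space of all $\Spin(7)$-structures $\Psi$ with $\Psi-\Phi\in H^\infty_\delta$, or the subspace of those that induce the same metric as $\Phi$. Both are second countable Fr\'echet manifolds, and all our statements hold for both.

Let $f\colon X\to M$ be a Cayley immersion for $\Psi_0\in\cS$ with rate $\lambda\in(0,\delta)$. Let $\nu$ be its normal bundle and $E$ the bundle with fibres $E_{T_xX}$. For small $s\in H^5_\lambda(\nu)$, put $f_s=\exp_fs$ and
\[
F(\Psi,s)=\pi_E\bigl((f_s^*\tau_\Psi)(e_1,\dots,e_4)\bigr)\in H^4_\lambda(E),\qquad L(\Psi,s)=\partial_sF(\Psi,s).
\]
Here the values of $\tau_\Psi$ are parallel transported back to $f$, and $(e_i)$ is a positive orthonormal frame. The \emph{deformation operator} is $D=D_f=L(\Psi_0,0)$. It equals $\sum_ie_i\times\nabla^\perp_{e_i}$ plus a term of order zero.

We recall the standard properties of this set-up; see \cite[Section~6]{McL98} and \cite[Sections~3.1 and~4]{Ohs15}. Near $(\Psi_0,0)$, the zeros of $F$ have $s\in H^\infty_\lambda$ and parametrise the nearby Cayley immersions up to reparametrisation. At such a zero, $L(\Psi,s)$ is the deformation operator of $f_s$ up to bundle isomorphisms. The map $F$ is a smooth pointwise function of $\Psi\circ f_s$, $s$ and $\nabla s$. So $F$ and the coefficients of $L$ are \emph{admissible} in the following sense: they are $C^1$ when $\Psi$ is measured in $H^k_\delta$ with $k$ large, and smooth when $\Psi$ is restricted to a smooth finite-dimensional family.

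For a section $b$ of $\mathfrak{so}(TM)$, let $\Psi_b$ be the pointwise pull-back of $\Psi_0$ by $\ee^b$. It induces the same metric as $\Psi_0$. Let $b^\perp\in\Hom(TX,\nu)$ denote the off-diagonal block of $b$.

\begin{lemma}\label{lem:flex}
\begin{enumerate}
\item[(i)] The derivative of $F(\Psi_{\epsilon b},0)$ at $\epsilon=0$ is $c(b^\perp)$.
\item[(ii)] If $b$ vanishes on $f(X)$, then $F(\Psi_b,0)=0$ and $L(\Psi_b,0)=D+a$, where $a(s)=c((\nabla_sb)^\perp)$.
\end{enumerate}
Every element of $C_c^\infty(X^*,E)$ occurs in \textup{(i)}, and every $a\in C^\infty_c(X^*,\Hom(\nu,E))$ occurs in \textup{(ii)}, with $b$ compactly supported.
\end{lemma}

\begin{proof}
We have $\tau_{\Psi_b}(v_1,\dots,v_4)=(\ee^b)^*\bigl(\tau_{\Psi_0}(\ee^bv_1,\dots,\ee^bv_4)\bigr)$. The outer factor does not contribute to first derivatives at a Cayley plane, which gives (i). In (ii), we have $\ee^b=1+\epsilon\nabla_sb+O(\epsilon^2)$ along $f_{\epsilon s}$, and the same calculation applies. Finally, $b\mapsto c(b^\perp)$ is pointwise surjective, and the value and normal derivative of $b$ can be prescribed freely on compact subsets of $X^*$.
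\end{proof}

\subsection{The Operator at Infinity}

The limit of $D$ on the end is $s\mapsto\partial_t\times(\nabla_ts+\tilde Ds)$, where $\tilde D$ acts on the normal bundle $\nu_Y$ of $j$. Orient $Y$ by $\varphi$, and let $(e_1,e_2,e_3)$ be a positive orthonormal frame. The formula for $D$ in \cite[Section~3.1]{Ohs15} gives
\begin{equation}\label{eq:Dtilde}
\langle\tilde Ds,s'\rangle=\sum_i\langle\gamma_i\nabla^\perp_{e_i}s,s'\rangle-(\nabla_s\psi)(s',e_1,e_2,e_3).
\end{equation}
Here $\gamma(e)s=-e\times_\varphi s$ is given by the cross product of $\varphi$, and $\gamma_i=\gamma(e_i)$. The $\gamma_i$ are skew, $\gamma_i^2=-1$, $\gamma_1\gamma_2=\gamma_3$, and $\psi(s,s',e_2,e_3)=\langle\gamma_1s,s'\rangle$.

Let $\cH\subseteq\End(\nu_Y)$ be the commutant of $\gamma$. It is a bundle of quaternion algebras with $\Re=\frac14\tr$, and
\begin{equation}\label{eq:split}
\End(\nu_Y)=\cH\oplus\gamma(TY)\oplus\bigoplus_i\gamma_i\Im\cH.
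\end{equation}
The \emph{Clifford connections}, that is, the metric connections for which $\gamma$ is parallel, form an affine space over $\Omega^1(Y,\Im\cH)$. So every operator with the same symbol as $\tilde D$ can be written uniquely as
\begin{equation}\label{eq:normal}
P=\sum_i\gamma_i\nabla'_{e_i}+\gamma(\theta)+\phi,
\end{equation}
with $\nabla'$ a Clifford connection, $\theta\in\Omega^1(Y)$ and $\phi\in\Gamma(\cH)$.

The torsion $T\in\Gamma(\End(TN))$ of $\varphi$ is defined by requiring that the connection $\nabla_xy-Tx\times_\varphi y$ preserve $\varphi$.

\begin{lemma}\label{lem:torsion}
For $P=\tilde D$, the terms $\phi$ and $\gamma(\theta)$ are the first two components in \eqref{eq:split} of the endomorphism
\[
s\mapsto3(Ts)^\perp-\frac32\sum_i\gamma_i\,\gamma\bigl((Te_i)^\top\bigr)s.
\]
In particular, $\Re\phi=\frac32\tr_{TY}T+\frac34\tr_{\nu_Y}T$. If $T=0$, then $\nabla'=\nabla^\perp$, $\theta=0$ and $\phi=0$.
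\end{lemma}

\begin{proof}
We have $-(\nabla_s\psi)(v_1,\dots,v_4)=\sum_k\psi(\dots,Ts\times_\varphi v_k,\dots)$. Moreover, $\psi(\,\cdot\,,e_1,e_2,e_3)=0$, and the normal part of $Ts\times_\varphi e_i$ is $\gamma_i(Ts)^\perp$. So the torsion term in \eqref{eq:Dtilde} contributes $3\langle Ts,s'\rangle$.

For $e\in TY$, put $v=(Te)^\top$. The connection preserving $\varphi$ induces $\nabla^Y_e-v\times_\varphi{}$ on $TY$ and $\nabla_e^\perp+\gamma(v)$ on $\nu_Y$, and these preserve $\gamma$. Since $[\frac12\gamma(v),\gamma(e')]=\gamma(v\times_\varphi e')$, the connection $\nabla^\perp_e+\frac32\gamma(v)$ is a Clifford connection. Now substitute it into \eqref{eq:Dtilde}.
\end{proof}

\subsection{Index Formula for Arbitrary Torsion and Rate}

For a flat Euclidean bundle $V$ over $X$, write $D^V$ and $\tilde D^V$ for the twisted operators. As in \cite{Ohs15}, the sign of $\Bev$ is such that the signature theorem of \cite{APS75} reads $\frac13\int_Xp_1(X)=\sigma(X)+\eta(\Bev)$. For $P$ as in \eqref{eq:normal}, define
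\[
\beta(P)=\frac1{4\pi^2}\int_Y\theta\wedge\dd\theta+\frac1{24\pi^2}\int_Y\Re(8\phi^3-\scal_Y\,\phi)\,\vol_Y.
\]
Note that passing from $P$ to $P-\lambda$ replaces $\phi$ by $\phi-\lambda$.

\begin{theorem}\label{thm:index}
Let $M$ have an asymptotically cylindrical $\Spin(7)$-structure whose limit is an arbitrary $G_2$-structure on $N$. Let $f\colon X\to M$ be a Cayley immersion with cross-section $Y\to N$, and let $V$ be a flat Euclidean bundle of rank $r$ over $X$. If $\lambda\in\R$ is not the real part of an eigenvalue of $\tilde D^V$, then
\begin{equation}\label{eq:index}
\begin{split}
\ind_\lambda D^V={}&r\Bigl(\frac{\chi(X)-\sigma(X)}2-\int_Xe(\nu)+\beta(\tilde D-\lambda)\Bigr)\\
&+\frac{\eta(\tilde D^V-\lambda)-r\,\eta(\Bev)}2.
\end{split}
\end{equation}
Here $e(\nu)$ is the Euler form of any asymptotically cylindrical metric connection with limit $\nabla'$. The formula also holds for any asymptotically cylindrical operator with the same symbol as $D$, with its own limit in place of $\tilde D$.
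\end{theorem}

\begin{proof}
Locally $\nu\otimes\C=\mathbb S^-\otimes\mathbb F$ and $E\otimes\C=\mathbb S^+\otimes\mathbb F$ for an $\mathrm{SU}(2)$-bundle $\mathbb F$ \cite[Section~6]{McL98}. Clifford connections correspond to metric connections on the globally defined bundle $\mathfrak{su}(\mathbb F)$. Choose an asymptotically cylindrical one with limit $\nabla'$. Let $D_0$ be its Dirac operator, with limit $P_0=\sum\gamma_i\nabla'_{e_i}$.

For $D_0$ the calculation is that of \cite{Ohs15}. The Chern--Weil forms satisfy
\[
c_2(\mathbb S^-)=\tfrac12e(X)-\tfrac14p_1(X),\qquad e(\nu)=c_2(\mathbb S^-)-c_2(\mathbb F).
\]
So the index density is $\frac1{12}p_1(X)+c_2(\mathbb F)=\frac12e(X)-\frac16p_1(X)-e(\nu)$. The index and signature theorems of \cite{APS75} and the Gauss--Bonnet theorem give, for small $\lambda>0$,
\begin{equation}\label{eq:start}
\ind_\lambda D_0^V=r\Bigl(\frac{\chi(X)-\sigma(X)-\eta(\Bev)}2-\int_Xe(\nu)\Bigr)+\frac{\eta(P_0^V)-\dim\ker P_0^V}2.
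\end{equation}

Next we let $\theta$ and $\phi$ in \eqref{eq:normal} vary, with $\nabla'$ fixed. Put $\nabla^\theta=\nabla'+\theta$ and $P_\theta=\sum\gamma_i\nabla_i^\theta$. In a frame that is parallel at the point considered, the Lichnerowicz formula reads
\[
P_\theta^2=-\sum_i(\nabla_i^\theta)^2+\tfrac14\scal+\mathcal K+\gamma(*\dd\theta),
\]
where the twisting curvature $\mathcal K$ lies in $\bigoplus\gamma_i\Im\cH$. Since $\phi$ commutes with $\gamma$,
\begin{align*}
P^2&=P_\theta^2+2\phi P_\theta+\sum_i\gamma_i(\nabla'_i\phi)+\phi^2,\\
-\sum_i(\nabla_i^\theta-\phi\gamma_i)^2&=-\sum_i(\nabla_i^\theta)^2+2\phi P_\theta+\sum_i\gamma_i(\nabla_i'\phi)+3\phi^2.
\end{align*}
So Lemma~\ref{lem:eta} applies with $W=\frac14\scal+\mathcal K+\gamma(*\dd\theta)-2\phi^2$ and $\dot P=\gamma(\dot\theta)+\dot\phi$. For $h\in\cH$ we have $\tr(\gamma_ih)=0$ and $\tr(\gamma_i\gamma_kh)=-4\delta_{ik}\Re h$. Twisting by $V$ multiplies local traces by $r$. Hence
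\begin{equation}\label{eq:variation}
\frac12\dot\eta_R(P^V)=-\frac r{2\pi^2}\int_Y\Bigl(\dot\theta\wedge\dd\theta+\Re\Bigl(\dot\phi\Bigl(2\phi^2-\frac{\scal}{12}\Bigr)\Bigr)\vol_Y\Bigr)=-r\dot\beta(P).
\end{equation}

Now let $D_u=(1-u)D_0+uD$, with limit $P_u$. For $\lambda$ non-critical for $P_u^V$, put
\[
I(u,\lambda)=\ind_\lambda D_u^V-\tfrac12\eta(P_u^V-\lambda)-r\beta(P_u-\lambda).
\]
By \eqref{eq:variation} and the stability of the index, $I$ is locally constant on its open domain. When $\lambda$ increases through a critical value, both $\ind_\lambda D_u^V$ and $\frac12\eta(P_u^V-\lambda)$ drop by the total algebraic multiplicity. So $I$ does not depend on $\lambda$. Every $u$ has a non-critical rate, so $I$ is also locally constant in $u$, and hence constant.

Finally, as $\lambda\downarrow0$ we have $\beta(P_0-\lambda)\to0$ and $\eta(P_0^V-\lambda)\to\eta(P_0^V)-\dim\ker P_0^V$. Thus \eqref{eq:start} determines the constant, and \eqref{eq:index} follows. The argument used only the symbol and the limit of $D$.
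\end{proof}

\begin{remark}
If $\varphi$ is torsion-free, then
\[
\beta(\tilde D-\lambda)=-\frac{\lambda^3}{3\pi^2}\vol(Y)+\frac\lambda{24\pi^2}\int_Y\scal_Y.
\]
Taking $V=\R$ and letting $\lambda\downarrow0$ recovers \eqref{eq:ohst}.
\end{remark}

\subsection{Coverings}

Let $\pi\colon X'\to X$ be a covering of degree $d$. Theorem~\ref{thm:index} with $V=\pi_*\R$ gives
\begin{equation}\label{eq:defect}
\ind_\lambda D_{f\circ\pi}-d\ind_\lambda D_f=\tfrac12\bigl(\eta(\pi^*\tilde D-\lambda)-d\,\eta(\tilde D-\lambda)\bigr).
\end{equation}
The right-hand side vanishes if $\pi$ is trivial over $Y$. We show that otherwise it can always be made negative.

\begin{proposition}\label{prop:negative}
Let $\pi\colon Y'\to Y$ be a non-trivial covering of degree $d$. There is a self-adjoint operator $P$ with the same symbol as $\tilde D$ such that $P'=\pi^*P$ is invertible and $\eta(P')<d\,\eta(P)$.
\end{proposition}

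\begin{proof}
Components of $Y$ over which $\pi$ is trivial contribute nothing, so we may assume that $Y$ is connected. All operators in this proof are self-adjoint and have the given symbol.

First, some $P$ has a one-dimensional kernel. Indeed, suppose that $u_1,u_2$ are orthonormal in an eigenspace, and let $a=u_1\otimes u_2+u_2\otimes u_1$. Unique continuation gives $\int\langle au_1,u_2\rangle>0$, so the eigenvalue splits for $P+\epsilon a$. Repeat this until there is a simple eigenvalue, and subtract it.

Second, for some $P$ the spectrum of $P'$ differs from $d$ copies of the spectrum of $P$. Suppose not. Take $P$ with $\ker P=\R u$, and let $a=|u|^2-u\otimes u\ge0$. Then $au=0$, so the only eigenvalue of $P+\epsilon a$ near $0$ is $0$ itself. The same must hold for $P'+\epsilon a$. By first-order perturbation theory, $\int\langle au',u'\rangle=0$ for every $u'\in\ker P'$. Hence $u'=g\,\pi^*u$ for a real function $g$ on the set where $\pi^*u\ne0$. There $\gamma(\dd g)\pi^*u=0$, so $g$ is locally constant. By unique continuation, $u'$ is a constant multiple of $\pi^*u$ on each component of $Y'$. Since $\dim\ker P'=d$, there are $d$ components. So $\pi$ is trivial, a contradiction.

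Take $P$ for which the spectra differ, and add a constant so that $P'$ is invertible. Put
\begin{gather*}
n(\mu)=\dim\ker(P'-\mu)-d\dim\ker(P-\mu),\qquad\Theta(t)=\sum_\mu n(\mu)\mu\ee^{-t\mu^2},\\
\xi(\lambda)=\tfrac12\bigl(\eta(P'-\lambda)-d\,\eta(P-\lambda)\bigr).
\end{gather*}
Heat coefficients are local, so $\Theta(t)=O(t^k)$ as $t\to0$ for every $k$. Hence $\xi(0)=\frac1{2\sqrt\pi}\int_0^\infty x^{-1/2}\Theta(x)\,\dd x$. By Lemma~\ref{lem:eta}, $\xi$ is a step function with jump $-n(\mu)$ at $\mu$. It has polynomial growth and is not constant. We compute
\begin{align*}
\sqrt{\frac t\pi}\int_\R\xi(\lambda)\ee^{-t\lambda^2}\dd\lambda
&=\xi(0)-\frac12\sum_\mu n(\mu)\sgn(\mu)\erfc(|\mu|\sqrt t)\\
&=\frac1{2\sqrt\pi}\int_0^tx^{-1/2}\Theta(x)\,\dd x.
\end{align*}
Thus $\int\xi(\lambda)\ee^{-t\lambda^2}\dd\lambda\to0$ as $t\to0$. If $\xi\ge0$ almost everywhere, monotone convergence would force $\xi=0$ almost everywhere. So $\xi(\lambda)<0$ for some $\lambda$ outside the spectrum of $P'$, and $P-\lambda$ is the required operator.
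\end{proof}

\subsection{Real Curves}\label{sec:real}

Let $(C,\omega,\Omega)$ be a closed Calabi--Yau $3$-fold with a free antiholomorphic involution $\rho$ such that $\rho^*\omega=-\omega$ and $\rho^*\Omega=\overline\Omega$. Let $\rho$ act on a circle with arclength $\vartheta$ by $\vartheta\mapsto-\vartheta$. Then $\varphi=\Re\Omega-\dd\vartheta\wedge\omega$ is a torsion-free $G_2$-structure on $N=(S^1\times C)/\rho$. A smooth $\rho$-invariant complex curve $Z\subseteq C$ gives an associative submanifold $Y=(S^1\times Z)/\rho$. The cross-sections $S^1\times Z_0$ considered in \cite{Ohs15} correspond to $Z=Z_0\sqcup\rho(Z_0)$.

Choose a $\rho$-invariant holomorphic line subbundle $\cL$ of the normal bundle $\nu_Z$, for example the one generated by an invariant meromorphic section. Let $\cQ=\nu_Z/\cL$. For $\alpha\in H^0(Z,\cQ)^\rho$, take a smooth invariant lift $s\in\Gamma(\nu_Z)$ and put
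\[
q(\alpha)=-\Im\int_Z\Omega(\bar\partial s,s),\qquad\text{where}\quad\Omega(\bar\partial s,s')=\dd\bar z\wedge\Omega(\partial_{\bar z}s,s',\cdot\,).
\]
As $\Omega$ identifies $\cL\otimes\cQ$ with $K_Z$, the integral is the Serre pairing of $\alpha$ with its image under the connecting map $H^0(\cQ)\to H^1(\cL)$. So it does not depend on the lift. It is purely imaginary because $\rho$ reverses the orientation of $Z$. The long exact sequence therefore gives
\begin{equation}\label{eq:nullity}
h^0(\nu_Z)=h^0(\cL)+\operatorname{nullity}(q),
\end{equation}
where $h^0=\dim_\C H^0$.

\begin{proposition}\label{prop:real}
We have $\dim\ker\tilde D=h^0(\nu_Z)$ and $\eta(\tilde D)=\sign q$. Let $s_0$ be a unit section of $\nu_Y$ that does not depend on $\vartheta$. Then every Cayley immersion with cross-section $Y$ satisfies, for small $\lambda>0$,
\[
\ind_\lambda D=\frac{\chi(X)-\sigma(X)}2-e(\nu,s_0)+\frac{\sign q-h^0(\nu_Z)}2,
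\]
where $e(\nu,s_0)$ is the relative Euler number.
\end{proposition}

\begin{proof}
On $S^1\times Z$ we have $\tilde D=\gamma_0\partial_\vartheta+A$. Here $\gamma_0=\gamma(\partial_\vartheta)$ is the complex structure up to sign, and it anticommutes with $A$ and with $\rho$. From $\langle\gamma(e)s,s'\rangle=-\Re\Omega(e,s,s')$ for $e\in TZ$ we get
\begin{equation}\label{eq:A}
\int_Z\langle As,s'\rangle=-\Im\int_Z\Omega(\bar\partial s,s').
\end{equation}
We regard $A$ as an operator on the closed surface $Z/\rho$. The invariant sections of frequency $k>0$ are $s\cos k\vartheta+\gamma_0s'\sin k\vartheta$, where $s,s'$ are sections over $Z/\rho$. On these, $\tilde D$ acts by $\left(\begin{smallmatrix}A&-k\\-k&-A\end{smallmatrix}\right)$, which is invertible and has symmetric spectrum. Hence $\ker\tilde D=\ker A=H^0(\nu_Z)^\rho$ and $\eta(\tilde D)=\eta(A)$.

We now use the homotopy invariance of $\eta$ in even dimensions (cf.~\cite{Gil85}). Split $\nu_Z=\cL\oplus\cL^\perp$. By \eqref{eq:A}, the diagonal block of $A$ on $\cL$ vanishes, and the diagonal block $A'$ on $\cL^\perp$ has order zero. Write $A=A_0+A'$ and $A_u=A_0+uA'$. For $u>0$ we have $A_u=g_uAg_u$ with $g_u=\operatorname{diag}(u^{-1/2},u^{1/2})$. So $\dim\ker A_u$ is constant for $u>0$, and by Lemma~\ref{lem:eta} so is $\eta(A_u)$.

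The operator $A_0$ is off-diagonal, so its spectrum is symmetric. Its kernel is $H^0(\cL)^\rho\oplus H^0(\cQ)^\rho$, on which $A'$ induces a positive multiple of the form $0\oplus q$. For small $u>0$, therefore, $\operatorname{rank}q$ eigenvalues leave zero, with the signs prescribed by $q$. By \eqref{eq:nullity}, the others stay at zero. Lemma~\ref{lem:eta} now gives $\eta(A)=\sign q$.

The map $\vartheta\mapsto-\vartheta$ induces an orientation-reversing isometry of $Y$, so $\eta(\Bev)=0$. The section $s_0$ exists because $\nu_Z$ has real rank $4$. The boundary term of the Gauss--Bonnet--Chern formula for $s_0$ is a $3$-form pulled back from $Z/\rho$, so it vanishes. Hence $\int_Xe(\nu)=e(\nu,s_0)$, and the formula follows from \eqref{eq:ohst}.
\end{proof}

\section{Varying the Spin(7)-Structure}\label{sec:varying}

In this section we decide which coverings are unobstructed for a generic $\Spin(7)$-structure. \emph{Generic} means outside a meagre subset of $\cS$. All structures in $\cS$ have the same limit, so the critical rates depend only on the cross-section.

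\subsection{A Second Variation}\label{sec:second}

Let $f\colon X\to M$ be a simple Cayley immersion, and let $\hat X\to X$ be a connected finite regular covering with group $G$. Suppose that $\lambda$ is not critical for the lift $\hat D\colon H^5_\lambda\to H^4_\lambda$ of $D$. Let $K=\ker\hat D$, and let $K^\dagger\subseteq H^\infty_{-\lambda}$ be the kernel of $\hat D^*$. We regard elements of $K^\dagger$ as functionals through the $L^2$ pairing.

Let $Q$ be the generalised inverse for which $1-Q\hat D$ and $1-\hat DQ$ are the $H^0_\lambda$-orthogonal projections $\Pi_K$ onto $K$ and $\Pi^\dagger$ onto $\ee^{-2\lambda t}K^\dagger$. It commutes with $G$. These projections have smooth kernels, so $Q$ is locally a classical pseudodifferential parametrix for $\hat D$.

For a small $G$-equivariant operator $\Lambda\colon H^5_\lambda\to H^4_\lambda$, and for $u\in K$ and $v\in K^\dagger$, put
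\[
u_\Lambda=(1+Q\Lambda)^{-1}u,\qquad v_\Lambda=v\circ(1+\Lambda Q)^{-1},\qquad\kappa_\Lambda(u,v)=v(\Lambda u_\Lambda).
\]
Every $w\in\ker(\hat D+\Lambda)$ equals $(\Pi_Kw)_\Lambda$. Moreover,
\[
(\hat D+\Lambda)u_\Lambda=\Pi^\dagger\Lambda u_\Lambda,\qquad v_\Lambda\circ(\hat D+\Lambda)=\kappa_\Lambda(\Pi_K\,\cdot\,,v).
\]
So $\dim\ker(\hat D+\Lambda)=\dim K$ if and only if $\kappa_\Lambda=0$. In that case, $u\mapsto u_\Lambda$ and $v\mapsto v_\Lambda$ are $G$-isomorphisms onto the kernel and onto the annihilator of the image. The form $\kappa_\Lambda$ is invariant, so we view it as a functional on $(K\otimes K^\dagger)^G$. This space has dimension $\dim\Hom_G(K,K^\dagger)$.

For $B=\sum u_i\otimes v_i\in(K\otimes K^\dagger)^G$, write
\[
B(x,y)=\sum_iu_i(x)\langle v_i(y),\cdot\,\rangle\in\Hom(E_y,\nu_x).
\]
Following \cite{Wen16,DW20}, we say that \emph{Petri's condition} holds if $B(x,x)\equiv0$ implies $B=0$. For $a\in C_c^\infty(X,\Hom(\nu,E))$, lifted to $\hat X$, put
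\[
p_a(\Lambda,B)=\sum_i(v_i)_\Lambda\bigl(a\,(u_i)_\Lambda\bigr).
\]
The derivative of $p_a$ at $\Lambda=0$ in the direction of another such section $a'$ is $-H_B(a,a')$, where
\[
H_B(a,a')=\sum_i\bigl(v_i(aQa'u_i)+v_i(a'Qau_i)\bigr).
\]

\begin{lemma}\label{lem:rank}
If $B\ne0$, then $H_B$ has infinite rank on $C_c^\infty(X^*,\Hom(\nu,E))$.
\end{lemma}

\begin{proof}
Let $U\subseteq X^*$ be a small normal coordinate ball, identified with one sheet above it, and trivialise $\nu$ and $E$ isometrically over $U$. For $x\ne y$ in $U$, put
\[
\mathcal T(x,y)=Q(x,y)\otimes B(y,x)+B(x,y)\otimes Q(y,x).
\]
The pairing of $S\otimes S'$ with $a\otimes a'$ given by $\tr(aSa'S')$ is non-degenerate. With respect to it, the integral kernel of $H_B$ off the diagonal of $U\times U$ is $|G|\mathcal T$ plus the contributions of pairs of distinct sheets. The latter are smooth on all of $U\times U$.

Suppose that $H_B$ has finite rank. It is symmetric, and each functional $H_B(\cdot,a')$ is given by a smooth section. So its integral kernel is a finite sum of products of smooth sections. Hence $\mathcal T$ extends smoothly over the diagonal.

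We may take the $u_i$ to be linearly independent, and likewise the $v_i$. By Aronszajn's theorem, the same is true of their Taylor series at $0$. So the Taylor series of $B$ at $(0,0)$ has a lowest non-zero homogeneous part $B_0$, of degree $m$ say. Let $\sum c_i\partial_i$ be the principal part of $D$ at $0$, and write $c_z=\sum z_ic_i$. The equations for $u_i$ and $v_i$ give
\[
\sum_ic_i\,\partial_{x_i}B_0=0,\qquad\sum_i(\partial_{y_i}B_0)\,c_i=0.
\]
In particular, $B_0$ is harmonic in each variable.

Put $z=x-y$. As $\epsilon\to0$, the kernel $\epsilon^3Q(\epsilon x,\epsilon y)$ converges for $z\ne0$ to the fundamental solution $c_z^*/(2\pi^2|z|^4)$. Therefore
\[
\epsilon^{3-m}\mathcal T(\epsilon x,\epsilon y)\to\frac{S(x,y)}{2\pi^2|z|^4},\qquad S=c_z^*\otimes B_0(y,x)-B_0(x,y)\otimes c_z^*.
\]
Since $\mathcal T$ is smooth, Taylor's theorem shows that the limit is a polynomial. So $|z|^4$ divides $S$. On the other hand, each entry of $S$ is a sum of products of an affine function and a harmonic function of $x$, so $\Delta_x^2S=0$. Fix $y$. For the inner product $(p(\partial)p')(0)$ on polynomials in $z$, multiplication by $|z|^4$ is adjoint to $\Delta^2$. Hence $S=0$.

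It follows that $B_0(x,y)=g(x,y)c_z^*$ for $z\ne0$, with $g$ real-valued. Taking the trace of $\sum c_i\partial_{x_i}B_0=0$ gives $z\cdot\nabla_xg+4g=0$. So $B_0(y+z,y)$ is homogeneous of degree $-3$ in $z$. It is also a polynomial, so it vanishes. This is a contradiction.
\end{proof}

\subsection{Generic Structures}

We use the following local form of the Sard--Smale theorem.

\begin{lemma}\label{lem:sard}
Let $\mathcal F(\Psi,x)$ be an admissible map with values in a Hilbert space, where $\Psi\in\cS$ and $x$ lies in a Hilbert manifold. Suppose that at $(\Psi_0,x_0)$ the derivative $\dd\mathcal F$ is surjective and $\partial_x\mathcal F$ is Fredholm. Then there is a neighbourhood $\mathcal U\times\mathcal W$ of this point such that $0$ is a regular value of $\mathcal F(\Psi,\cdot)|_{\mathcal W}$ for generic $\Psi\in\mathcal U$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F(\Psi_0,x_0)=0$. By the implicit function theorem, we may also assume that $x$ and the values of $\mathcal F$ lie in finite-dimensional spaces. In a chart of $\cS$, choose a finite-dimensional space $\mathcal V$ of directions that suffices for surjectivity. It still suffices near $\mathcal U\times\overline{\mathcal W}$ if $\mathcal U$ and the compact ball $\overline{\mathcal W}$ are small. The set of $\Psi\in\mathcal U$ for which all zeros in $\overline{\mathcal W}$ are regular is open. It is dense by Sard's theorem on the slices $\Psi+\mathcal V$.
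\end{proof}

\begin{theorem}\label{thm:strata}
Fix a cross-section $j$ and a non-critical rate $\lambda\in(0,\delta)$. For generic $\Psi\in\cS$, every simple Cayley immersion $f\colon X\to M$ with cross-section $j$ and rate $\lambda$ has the following properties.
\begin{enumerate}
\item[(i)] The operator $D$ is surjective. So the Cayley immersions near $f$ form a manifold $\mathcal M$ of dimension $\ind_\lambda D$.
\item[(ii)] Let $\hat X\to X$ be any covering as in Section~\ref{sec:second}. Near $f$, the points of $\mathcal M$ at which the lifted operator has kernel of dimension $\dim K$ form a submanifold of codimension $\dim\Hom_G(K,K^\dagger)$. In particular,
\begin{equation}\label{eq:BN}
\dim\Hom_G(K,K^\dagger)\le\ind_\lambda D.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many choices of $X$ with its end identification, of $\hat X$, and of $k=\dim K$. Fix one, and let $\mathcal Z$ be the set of corresponding pairs $(\Psi,f)$, with the $H^\infty_\lambda$-topology on $f$. This space is second countable, so each of its subsets can be treated locally. Given a centre $(\Psi_0,f_0)\in\mathcal Z$, we use the map $F$ of Section~\ref{sec:map} and put $\Lambda=\hat L(\Psi,s)-\hat D$. By Lemma~\ref{lem:flex}(i), $\dd F$ is surjective at the centre, since a non-zero element of $\ker D^*$ cannot vanish on $X^*$.

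Let $\mathcal N\subseteq\mathcal Z$ be the subset on which Petri's condition fails. We first show that its projection to $\cS$ is meagre. Take a centre in $\mathcal N$, and let $\Sigma$ be the unit sphere of $(K\otimes K^\dagger)^G$. At every nearby point of $\mathcal N$ we have $F=0$ and $\kappa_\Lambda=0$, and there is some $B\in\Sigma$ with $p_a(\Lambda,B)=0$ for all $a$.

Given $B_0\in\Sigma$, choose a positive integer $m>\ind_\lambda D+\dim\Sigma$. By Lemma~\ref{lem:rank}, there are $a_1,\dots,a_m$ for which the functionals $H_{B_0}(a_l,\cdot)$ are linearly independent on $C_c^\infty(X^*,\Hom(\nu,E))$. Consider
\[
\mathcal F(\Psi,s,B)=\bigl(F(\Psi,s),p_{a_1}(\Lambda,B),\dots,p_{a_m}(\Lambda,B)\bigr).
\]
The variations in Lemma~\ref{lem:flex}(ii) have $\dot F=0$ and $\dot\Lambda=a'$, where $a'$ is any section with compact support in $X^*$. Their images under $\dd\mathcal F$ fill $0\oplus\R^m$. So $\dd\mathcal F$ is surjective at $(\Psi_0,0,B_0)$. The derivative with respect to $(s,B)$ has negative index. By Lemma~\ref{lem:sard}, there are no zeros near $(0,B_0)$ for generic $\Psi$ near $\Psi_0$. As $\Sigma$ is compact, a neighbourhood of the centre in $\mathcal N$ has meagre projection. Countably many such neighbourhoods cover $\mathcal N$.

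Now take a centre in $\mathcal Z\setminus\mathcal N$, and consider $\mathcal F=(F,\kappa_\Lambda)$. Along a variation with $\dot F=0$ and $\dot\Lambda=a$, we have
\[
\dot\kappa(B)=|G|\int_X\tr\bigl(a(x)B(x,x)\bigr).
\]
By Petri's condition and the density of $X^*$, no $B\ne0$ is annihilated by all these functionals. So $\dd\mathcal F$ is surjective. By Lemma~\ref{lem:sard}, for generic nearby $\Psi$ the map $s\mapsto(F,\kappa_\Lambda)$ has $0$ as a regular value near $s=0$. This gives (i) and (ii) at the nearby points of $\mathcal Z$ over $\Psi$, where the representations $K$ and $K^\dagger$ are the same as at the centre. Countably many such neighbourhoods cover $\mathcal Z\setminus\mathcal N$.
\end{proof}

\begin{theorem}\label{thm:generic}
Fix a cross-section $j'$, possibly empty. For generic $\Psi\in\cS$, the following holds for every non-critical $\lambda\in(0,\delta)$ and every Cayley immersion $f'$ with cross-section $j'$ and rate $\lambda$. Write $f'=f\circ\pi$ as in Lemma~\ref{lem:factor}.
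\begin{enumerate}
\item[(i)] If $\pi$ is trivial over the ends, then $f'$ is unobstructed, and its deformations form a manifold whose dimension is given by \eqref{eq:index}. In particular, every closed Cayley immersion is unobstructed for generic $\Psi$.
\item[(ii)] If $\ind_\lambda D_f=0$ and $\pi_*\R=\bigoplus V_i$ with each $V_i$ irreducible, then
\[
\dim\coker D_{f'}=\sum_i\max\{0,-\ind_\lambda D_f^{V_i}\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many possible cross-sections $j$ of $f$, and they have countably many finite coverings. Choose a countable dense set of rates in $(0,\delta)$ that are non-critical for all these coverings. Let $\Psi$ satisfy Theorem~\ref{thm:strata} for each $j$ and each rate in this set. Decreasing $\lambda$ slightly changes none of the kernels and cokernels in the statement, so we may assume that $\lambda$ belongs to the set.

Let $\hat X$ be the Galois closure of $\pi$. An orthogonal representation $W$ of $G$ defines a flat bundle $V$, and
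\[
\dim\ker D_f^V=\dim\Hom_G(K,W),\qquad\dim\coker D_f^V=\dim\Hom_G(K^\dagger,W).
\]

In case (i), every such $V$ is trivial over the ends. By Theorem~\ref{thm:index}, $\ind_\lambda D_f^V=\dim W\cdot\ind_\lambda D_f$. Also $\ind_\lambda D_f\ge0$, since $D_f$ is surjective. If $W=K^\dagger$ were non-zero, we would get
\[
\dim\Hom_G(K,K^\dagger)=\dim W\cdot\ind_\lambda D_f+\dim\End_G(W)>\ind_\lambda D_f,
\]
contrary to \eqref{eq:BN}. So $K^\dagger=0$. The kernel of $D_{f'}^*$ pulls back injectively to $K^\dagger$, so it vanishes.

In case (ii), \eqref{eq:BN} says that $K$ and $K^\dagger$ have no irreducible summand in common. So each $D_f^{V_i}$ is injective or surjective, and $D_{f'}$ is their direct sum.
\end{proof}

\subsection{Persistent Obstructions}

The condition on the covering in Theorem~\ref{thm:generic}(i) cannot be weakened without restricting the asymptotic limit.

\begin{theorem}\label{thm:converse}
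Let $X$ be an embedded asymptotically cylindrical Cayley submanifold of $(M,\Phi)$ with embedded cross-section $Y$. Let $\pi\colon X'\to X$ be a connected finite covering that is not trivial over $Y$. There is an asymptotically cylindrical $\Spin(7)$-structure $\Psi$, with the same metric as $\Phi$ and equal to $\Phi$ at the points of $X$, such that for small $\lambda>0$ the deformation operator of $X$ is invertible and that of $X'$ has negative index.

Consequently, for every $\Spin(7)$-structure near $\Psi$ with the same limit as $\Psi$, there is an obstructed Cayley immersion of $X'$ near the given one.
\end{theorem}

\begin{proof}
Take $P$ from Proposition~\ref{prop:negative}. As $P$ is self-adjoint, it has $\theta=0$ and $\phi$ real. Let $g$ be a unit section of $\cH$ that equals $1$ outside a ball and has degree $k$ as a map from that ball to $S^3$. Replacing $P$ by $gPg^{-1}$ preserves the symbol, $\theta$, $\phi$, and the spectra of $P$ and $\pi^*P$. It changes $\int_Xe(\nu)$ by the Euler number of the bundle over $S^1\times Y$ clutched by $g$, which is $\pm k$. By Theorem~\ref{thm:index}, we can choose $k$ so that the operators $D+a$ with limit $gPg^{-1}$ have index $0$ for small $\lambda$. By \eqref{eq:defect}, their lifts to $X'$ have negative index.

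Choose such an asymptotically cylindrical section $a$ with $\dim\ker(D+a)$ minimal. Suppose that $u\ne0$ lies in the kernel. Then some $v\ne0$ lies in the kernel of the adjoint. Let $a'=h\,\langle u,\cdot\,\rangle v$, where $h\ge0$ is a non-zero function with compact support. Unique continuation gives $\int\langle a'u,v\rangle>0$. So $\kappa_{\epsilon a'}\ne0$ for small $\epsilon\ne0$, and $D+a+\epsilon a'$ has a smaller kernel. This contradiction shows that $D+a$ is invertible.

Using a tubular neighbourhood of uniform width, choose an asymptotically cylindrical section $b$ of $\mathfrak{so}(TM)$ that vanishes on $X$ and satisfies $c((\nabla_sb)^\perp)=a(s)$. Let $\Psi$ be the pull-back of $\Phi$ by $\ee^b$. Its limit is translation-invariant and induces the product metric, so it comes from a $G_2$-structure on $N$. By the pointwise calculation in Lemma~\ref{lem:flex}(ii), $X$ is Cayley for $\Psi$ with deformation operator $D+a$.

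By the implicit function theorem, $X$ deforms to a Cayley submanifold for every nearby structure with the same limit. Composing with $\pi$ gives a Cayley immersion of negative index, which is therefore obstructed.
\end{proof}

\section{Examples}\label{sec:example}

We finish with torsion-free examples in which the index is not determined by the topological data and $\dim\ker\tilde D$. Their holonomy is contained in $\mathrm{SU}(4)\rtimes\mathbb Z_2$; we do not construct such examples with holonomy $\Spin(7)$.

\begin{theorem}\label{thm:example}
There are an $8$-manifold $M$, a submanifold $X$, and a path of asymptotically cylindrical $\Spin(7)$-structures on $M$ with the following properties.
\begin{enumerate}
\item[(i)] Along the path, the $G_2$-structure at infinity is torsion-free and $X$ is an asymptotically cylindrical Cayley submanifold.
\item[(ii)] At both endpoints, the $\Spin(7)$-structure is torsion-free and $\ker\tilde D=0$.
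\item[(iii)] For small $\lambda>0$, $\ind_\lambda D$ is $-1$ at one endpoint and $-2$ at the other.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbb P=(\CP^1)^4$, with coordinates $(z,x_1,x_2,x_3)$ and the free antiholomorphic involution $\rho(z,x)=(-1/\bar z,\bar x)$. Let $Z=\{x=0\}\cong\CP^1$. An anticanonical section of $\mathbb P$ is a polynomial of degree at most $2$ in each $x_i$ whose coefficients are holomorphic vector fields in $z$. Let $a_1,a_2,a_3$ be the vector fields of the rotations of $\CP^1=S^2$ about the three axes. They form a $\rho$-invariant basis of $H^0(\mathcal O(2))$, and $a_1,a_2$ have no common zero. Put
\[
h_\epsilon=x_1a_1+x_2a_2+\epsilon x_3a_3+h',
\]
where $\epsilon\in\R$ and $h'$ is a general invariant section vanishing to second order on $Z$. Let $g$ be a general invariant section vanishing on $Z$.

The hypersurface $C_\epsilon=\{h_\epsilon=0\}$ and the surface $C_\epsilon\cap\{g=0\}$ are smooth for $\epsilon=0$, and hence for small $\epsilon$. Away from $Z$ this follows from Bertini's theorem, since invariant sections are Zariski dense. Along $Z$ we have $\dd h_0=(a_1,a_2,0)\ne0$. If $\dd g=(b_1,b_2,b_3)$ there, then the two differentials are independent provided that $b_3$ and $a_1b_2-a_2b_1$ have no common zero. This holds for general $g$.

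Let $\overline W_\epsilon=\{g=wh_\epsilon\}\subseteq\CP^1\times\mathbb P$ be the blow-up along this surface, with $\rho$ acting on the first factor by $w\mapsto\bar w$. The fibre over $w=\infty$ is a copy of $C_\epsilon$. It is anticanonical and has trivial normal bundle. Its complement $W_\epsilon$ has the holomorphic volume form $\Omega_W=h_\epsilon^{-1}$, and $\rho^*\Omega_W=\overline\Omega_W$.

By \cite[Theorem~D]{HHN15}, the class of the product Fubini--Study form contains an asymptotically cylindrical Calabi--Yau metric $\omega_W$ on $W_\epsilon$. Its limit is the product of a flat cylinder with the Ricci-flat metric on $C_\epsilon$ in that class. By uniqueness \cite[Theorem~E]{HHN15}, $\rho^*\omega_W=-\omega_W$; compare \cite[Section~5]{Kov13}. After scaling $\Omega_W$ by a positive constant, $-\frac12\omega_W^2+\Re\Omega_W$ descends to a torsion-free $\Spin(7)$-structure on $M_\epsilon=W_\epsilon/\rho$. The submanifold
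\[
X=(\C\times Z)/\rho
\]
is Cayley, and its cross-section $(S^1\times Z)/\rho$ is as in Section~\ref{sec:real}.

Since $X$ retracts onto $\mathbb{RP}^2$, we have $\chi(X)=1$ and $\sigma(X)=0$. The normal bundle of $\CP^1\times Z$ in $\overline W_\epsilon$ is the kernel of a surjection $\mathcal O^3\to\mathcal O(1,2)$, so it has $c_2=4$. The section $s_0$ extends without zeros over $w=\infty$. The Cayley orientations of $X$ and $\nu$ are both opposite to the complex ones, which leaves the Euler number unchanged. Hence $e(\nu,s_0)=2$.

The normal bundle of $Z$ in $C_\epsilon$ is the kernel of $(a_1,a_2,\epsilon a_3)\colon\mathcal O^3\to\mathcal O(2)$. So $h^0(\nu_Z)=0$ for $\epsilon\ne0$. Take $\cL$ to be the kernel of $(a_1,a_2)\colon\mathcal O^2\to\mathcal O(2)$. The third coordinate identifies $\cQ$ with $\mathcal O$. Choose smooth invariant functions $u_1,u_2$ on $Z$ with $u_1a_1+u_2a_2=-a_3$. Then $(\epsilon u_1,\epsilon u_2,1)$ lifts $1\in H^0(\cQ)$. The isomorphism $\cL\otimes\cQ\to K_Z$ defined by the residue of $\Omega_W$ depends on $\epsilon$ only through a positive factor. So, up to a positive factor, $q(1)$ is a fixed real multiple of $\epsilon$. By \eqref{eq:nullity}, this multiple is not zero. Proposition~\ref{prop:real} gives
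\[
\ind_\lambda D=\frac12-2\pm\frac12\sgn\epsilon\qquad(\epsilon\ne0),
\]
with a fixed sign. This proves (ii) and (iii) for $\epsilon=\pm\epsilon_0$, where $\epsilon_0>0$ is small.

It remains to join the two structures. The triples $(\overline W_\epsilon,C_\epsilon,\CP^1\times Z)$ form a smoothly and $\rho$-equivariantly trivial family over $[-\epsilon_0,\epsilon_0]$. The Ricci-flat metrics on $C_\epsilon$ depend smoothly on $\epsilon$. By convexity, we can extend the resulting cylinders to a smooth family of $\rho$-invariant asymptotically cylindrical Hermitian metrics that agree with the Calabi--Yau metrics at $\pm\epsilon_0$. Normalise $\Omega_W$ by a positive function. The same formula $-\frac12\omega_W^2+\Re\Omega_W$ then defines a path satisfying (i).
\end{proof}

\end{document}
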